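# Onsager reciprocity without a large-deviation hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mielke, Peletier and Renger showed that the macroscopic limit of reversible Markov processes is a generalized gradient flow. Their theorem assumes a static and a dynamic large-deviation principle, a regular Lagrangian with a unique minimizer, and a differentiable entropy. We replace these assumptions by two a priori bounds, neither of which asks anything to converge. Along subsequences we obtain the large-deviation principles, a convex Lagrangian, the entropy chain rule and a symmetric dissipation potential, in finite or infinite dimension. In finite dimension the rate function has the exact $\Psi$–$\Psi^*$ form wherever the entropy is locally Lipschitz. The result covers uniformly elliptic reversible lattice walks and diffusions with arbitrarily rough coefficients, and it fails if the Lipschitz bound in its hypotheses is weakened to a Hölder bound.

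**Keywords:** microscopic reversibility, generalized gradient flows, large deviations, compactness, nonsmooth entropy

## 1 Introduction

### 1.1 Reciprocity from large deviations

Onsager [19] deduced the symmetry of linear mobilities from microscopic reversibility. Mielke, Peletier and Renger [17, 18] extended this to nonlinear mobilities in the following form.

**Theorem 1.1** ([17, 18]). *Let $Z^n$ be Markov processes with kernels $P^n_t$ and invariant laws $\mu^n$. Suppose that*

- **(A)** *$\mu^n(dx)P^n_t(dy|x)=\mu^n(dy)P^n_t(dx|y)$;*
- **(B)** *$\mu^n$ satisfies a large-deviation principle with rate function $-\mathcal S$;*
- **(C)** *the stationary paths satisfy one with rate function $-\mathcal S(z_0)+\int_0^T\mathscr L(z_t,\dot z_t)\,dt$, where $\mathscr L(z,\cdot)\ge0$ is convex and has exactly one zero,*

*and that $\mathcal S$ and $\mathscr L$ are finite and differentiable. Then there is a potential $\Psi(z,\cdot)\geq 0$, convex, even and zero at the origin, with Legendre transform $\Psi^*$, such that*
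$$\mathscr L(z,s)=\Psi(z,s)+\Psi^*\big(z,\tfrac12D\mathcal S(z)\big)-\tfrac12\langle D\mathcal S(z),s\rangle. \tag{1.1}$$
*The macroscopic equation is therefore $\dot z=D_\xi\Psi^*(z,\frac12D\mathcal S(z))$.*

Condition (A) is a physical principle, whereas (B) and (C) are limit theorems that have to be proved for each model. Later work relaxes (A) and arrives at GENERIC and related structures [9, 14, 15, 20], again starting from a given Lagrangian or Hamiltonian. The general method of Feng and Kurtz [10] for proving (C) requires convergence of nonlinear generators and a comparison principle. Kraaij [13] obtains a Lagrangian form for independent Feller particles.

The regularity assumptions can also fail in simple systems. Consider the walk on $\frac1n\mathbb Z\cap[-1,1]$ that jumps towards the origin at rate $2n$ and away from it at rate $n$. Its entropy $\mathcal S(z)=-|z|\log2$ has a kink. Resting at $z$ costs $(\sqrt2-1)^2$ per unit time if $0<|z|<1$, and nothing if $z=0$, so no continuous Lagrangian exists.

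We show that reversibility produces a gradient structure under two a priori bounds, one on the speed of the process and one on its sensitivity to the initial state. The argument has three steps.

- **I.** The bounds give large-deviation principles along a subsequence.
- **II.** The rate function is the integral of a convex Borel Lagrangian. The main tool is a field of tangent spaces that serves all absolutely continuous curves at once.
- **III.** Reversibility turns this integral into an entropy–dissipation functional, and forces the entropy to increase strictly whenever the state moves (Theorem 4.2).

**Remark 1.2.** Step I uses standard ideas from [10, 23]. Step II is an integral-representation theorem in the spirit of Buttazzo and Dal Maso [5], but it needs no upper growth bound and gives convexity at every point; see also [7] for discontinuous Lagrangians. The tangent spaces are relatives of the tangent fields of Alberti, Csörnyei and Preiss [1] and of the measure-dependent bundles of Alberti and Marchese [2]. Their construction uses a porosity argument of the kind found in [22]. In Step III, the use of time reversal to obtain a chain rule has a precedent for a particular model in [11], and the use of complex time follows Coulhon and Sikora [6].

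## 2 Step I: A priori bounds lead to large deviations

Let $\mathcal Z$ be a compact subset of a separable Hilbert space $H$, which we identify with its dual. Let $Z^n$ be a strong Markov process with càdlàg paths in a Borel set $E_n\subset\mathcal Z$ and with invariant probability measure $\mu^n$. We suppose that each point of $\mathcal Z$ is a limit of points $x_n\in E_n$. All large-deviation principles have speed $n$.

The free energies
$$U^n_tf(x):=\tfrac1n\log\mathbb E_x\,e^{nf(Z^n_t)}$$
form a semigroup of contractions for the supremum norm. In place of (B) and (C) we assume the following. The errors $o(1)$ refer to $n\to\infty$ and are uniform in $x,y\in E_n$ and $t\in[0,1]$.

- **(B′)** For each $p>0$ there is $h(p)\in(0,\infty)$ such that
$$\tfrac1n\log\mathbb E_x\,e^{np|Z^n_t-x|}\le h(p)\,t+o(1).$$
- **(C′)** There is a set of Lipschitz functions $f$, dense in $C(\mathcal Z)$, each of which has a constant $C_f$ such that
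$$|U^n_tf(x)-U^n_tf(y)|\le C_f|x-y|+o(1).$$

**Proposition 2.1.** *Under (B′) and (C′), every subsequence has a further subsequence along which the following hold.*

1. *For $f\in C(\mathcal Z)$ and $t\ge0$ we have $\sup_{E_n}|U^n_tf-U_tf|\to0$, where $U_t$ is a contraction semigroup on $C(\mathcal Z)$. For a dense sequence $(f_k)$, the maps $(t,x)\mapsto U_tf_k(x)$ are Lipschitz on $[0,1]\times\mathcal Z$.*
2. *The measures $\mu^n$ satisfy a large-deviation principle, whose rate function we call $-\mathcal S$. If $Z^n_0=x_n\to x$, then $Z^n_t$ satisfies one with rate function*
$$c_t(x,y):=\sup_{f\in C(\mathcal Z)}\,[f(y)-U_tf(x)],\tag{2.1}$$
*and*
$$c_t(x,y)\ge p|x-y|-h(p)t\qquad(p>0,\ t\le1).\tag{2.2}$$
3. *For continuous curves put $I_T(z):=\sup\sum_ic_{t_i-t_{i-1}}(z_{t_{i-1}},z_{t_i})$, the supremum running over partitions of $[0,T]$, and put $I_T=\infty$ otherwise. The paths satisfy a large-deviation principle in Skorokhod space with a good rate function. If $Z^n_0=x_n\to x$, it is $I_T$ on curves starting at $x$ and $\infty$ elsewhere. If $Z^n_0\sim\mu^n$, it is $-\mathcal S(z_0)+I_T(z)$.*

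*Proof.* If $f$ is $p$-Lipschitz, then (B′) and Jensen's inequality give $|U^n_\tau f-f|\le h(p)\tau+o(1)$. By contraction,
$$|U^n_{t+\tau}f-U^n_tf|\le h(p)\tau+o(1)\qquad\text{uniformly in }t\ge0,\ \tau\le1.\tag{2.3}$$
Choose a dense sequence $(f_k)$ from the set in (C′). By inf-convolution, $U^n_tf_k(x)$ is within $o(1)$ of a sequence that is bounded and equi-Lipschitz on $[0,1]\times\mathcal Z$. The Arzelà–Ascoli theorem and a diagonal argument give part 1 for the $f_k$ and $t\le1$. Contraction and the semigroup property extend it to all $f$ and $t$. By another diagonal argument, $\frac1n\log\int e^{nf}d\mu^n$ also converges for every $f\in C(\mathcal Z)$.

Bryc's theorem [8, Th. 4.4.2] states that, on a compact space, the existence of such limits $\Lambda(f)$ implies a large-deviation principle with rate function $J=\sup_f[f-\Lambda(f)]$, and that $\Lambda(f)=\sup(f-J)$. This gives part 2. For (2.2), take $f=p|\cdot-x|$.

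Next let $0=t_0<\dots<t_m$ and $F(y)=\sum_i\varphi_i(y_i)$ with continuous $\varphi_i$. The Markov property and parts 1 and 2 give
$$\tfrac1n\log\mathbb E_{x_n}e^{nF(Z^n_{t_0},\dots,Z^n_{t_m})}\to\sup_{y_0=x}\Big[F(y)-\sum_ic_{t_i-t_{i-1}}(y_{i-1},y_i)\Big].$$
This relation is stable under finite maxima and uniform limits of $F$, so it holds on all of $C(\mathcal Z^{m+1})$. The finite-dimensional large-deviation principles follow. The same argument applies under $\mu^n$.

Finally, stop the process when it leaves the ball of radius $2\delta$ around $x$. The strong Markov property and (B′) give, for $\tau\le1$,
$$\operatorname{Prob}_x\Big(\sup_{t\le\tau}|Z^n_t-x|>2\delta\Big)\le2\sup_{y,\ t\le\tau}\operatorname{Prob}_y\big(|Z^n_t-y|\ge\delta\big)\le e^{-n(p\delta-h(p)\tau)+o(n)}.$$
Cover $[0,T]$ by intervals of length $\tau$, let $\tau\to0$, and then let $p\to\infty$. This shows that the modulus of continuity is superexponentially small. Under that condition, finite-dimensional large-deviation principles lift to path space, with a good rate function equal to the supremum of the finite-dimensional ones on continuous paths and to $\infty$ elsewhere [10, Ch. 4]. ∎

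Formula (2.1) implies $c_{t+t'}(x,x'')\le c_t(x,x')+c_{t'}(x',x'')$. Hence the sums defining $I_T$ increase under refinement, and $I_T$ is additive over adjacent time intervals.

## 3 Step II: The rate function has a convex Lagrangian

To extract a Lagrangian we want to differentiate the Lipschitz functions $U_tf_k$. Rademacher's theorem does not suffice even in finite dimension, because a curve may spend all its time in a null set, such as an interface. The next lemma has no exceptional set of states. We write
$$f'(z;s):=\lim_{\eta\to0}\frac{f(z+\eta s)-f(z)}\eta$$
when this two-sided limit exists.

**Lemma 3.1.** *Let $\mathcal F$ be a countable family of Lipschitz functions on $H$. There are closed linear subspaces $\mathcal T_z\subset H$, $z\in H$, with Borel graph, such that:*

1. *for every $z\in H$ and $f\in\mathcal F$, the derivative $f'(z;\cdot)$ exists and is linear on $\mathcal T_z$;*
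2. *every absolutely continuous curve satisfies, for almost every $t$, $\dot z_t\in\mathcal T_{z_t}$ and $\frac d{dt}f(z_t)=f'(z_t;\dot z_t)$ for all $f\in\mathcal F$.*

*Proof.* Fix a countable dense set $Q\subset H$. With a Lipschitz function $f$ associate the closed sets
$$M=\{y:\ |f(y+\eta q)-f(y)-\eta a|\le\varepsilon|\eta|\ \text{ whenever }|\eta|\le\delta\},$$
where $q\in Q$, $a\in\mathbb Q$, and $\varepsilon,\delta>0$ are rational. Enlarge $\mathcal F$ by the functions $\operatorname{dist}(\cdot,M)$ for all nonempty sets of this kind, and iterate. The union $\mathcal G$ of the resulting families is countable and closed under this operation. Define
$$\mathcal T_z:=\{s:\ f'(z;s)\text{ exists for all }f\in\mathcal G\}.$$
The difference quotients are continuous in $(z,s,\eta)$ for $\eta\ne0$, and equi-Lipschitz in $s$. Thus the graph is Borel and each $\mathcal T_z$ is closed. It is also stable under multiplication by real numbers.

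To prove additivity, take $s,s'\in\mathcal T_z$, $f\in\mathcal G$ and a rational $\varepsilon>0$. Choose $q$ and $a$ with $\operatorname{Lip}(f)|q-s'|<\varepsilon/3$ and $|a-f'(z;s')|<\varepsilon/3$. Then $z\in M$ for small $\delta$.

The function $\operatorname{dist}(\cdot,M)$ belongs to $\mathcal G$ and is minimal at $z$, so its two-sided derivative in the direction $s$ vanishes. Hence there are points $y_\eta=z+\eta s+o(\eta)$ in $M$. Comparison with $f(y_\eta+\eta q)-f(y_\eta)$ gives
$$|f(z+\eta s+\eta s')-f(z+\eta s)-\eta f'(z;s')|\le2\varepsilon|\eta|+o(\eta).$$
Since $\varepsilon$ is arbitrary, $f'(z;s+s')$ exists and equals $f'(z;s)+f'(z;s')$.

For part 2, at almost every $t$ the curve and all the functions $f(z_t)$, $f\in\mathcal G$, are differentiable. At such $t$ we have $f(z_t+\eta\dot z_t)=f(z_{t+\eta})+o(\eta)$, which gives both assertions. ∎

We apply the lemma to time averages of the free energies. Fix $k$, and extend $u(t,x)=U_tf_k(x)$ from $[0,1]\times\mathcal Z$ to a $C$-Lipschitz function on $\mathbb R\times H$. For $\varepsilon\in(0,\frac14]$ and $a\in[0,\frac12]$ put
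$$w^a(x):=\frac1\varepsilon\int_a^{a+\varepsilon}u(r,x)\,dr,\qquad g^a(x):=\partial_aw^a(x)=\frac{u(a+\varepsilon,x)-u(a,x)}\varepsilon .$$
Then
$$\operatorname{Lip}(w^a-w^r)\le\frac{2C}\varepsilon|a-r|,\qquad|g^a-g^r|\le\frac{2C}\varepsilon|a-r|.\tag{3.1}$$
By (2.1), $U_rf_k(y)-U_{r+\tau}f_k(x)\le c_\tau(x,y)$. Averaging over $r\in[a,a+\varepsilon]$ gives, for $x,y\in\mathcal Z$ and $\tau\le\frac14$,
$$w^a(y)-w^a(x)-\tau g^a(x)\le c_\tau(x,y)+C\tau^2/\varepsilon.\tag{3.2}$$

Let $(w_j,g_j)_{j\ge1}$ enumerate the pair $(0,0)$ and the pairs $(w^a,g^a)$ for all $k$ and all rational $a,\varepsilon$. Take $\mathcal T_z$ from Lemma 3.1, for any countable family containing the $w_j$. With the superlinear convex function $\theta(v):=\sup_{p>0}[pv-h(p)]$, define
$$\mathscr L(z,s):=\max\Big\{\theta(|s|),\ \sup_j\,[w_j'(z;s)-g_j(z)]\Big\}\quad\text{for }s\in\mathcal T_z,\tag{3.3}$$
and $\mathscr L(z,s):=\infty$ otherwise. This function is nonnegative and Borel, and it is convex and lower semicontinuous in $s$. Moreover, $\mathscr L(z,0)=\sup_j[-g_j(z)]$ is lower semicontinuous in $z$.

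**Proposition 3.2.** *If $z$ is absolutely continuous, then $I_T(z)=\int_0^T\mathscr L(z_t,\dot z_t)\,dt$. Otherwise $I_T(z)=\infty$.*

*Proof.* Suppose that $I_T(z)<\infty$. The function $m(t):=I_t(z)$ is nondecreasing, and $c_\tau(z_t,z_{t+\tau})\le m(t+\tau)-m(t)$. By (2.2), disjoint short intervals $[t_i,t_i']$ satisfy
$$\sum_i|z_{t_i'}-z_{t_i}|\le\frac{m(T)}p+\frac{h(p)}p\sum_i(t_i'-t_i)\qquad\text{for all }p>0,$$
so $z$ is absolutely continuous. Apply (2.2) and (3.2) to $(z_t,z_{t+\tau})$, divide by $\tau$, and let $\tau\to0$. By Lemma 3.1 we obtain $\mathscr L(z_t,\dot z_t)\le m'(t)$ almost everywhere. Therefore $\int_0^T\mathscr L\,dt\le I_T(z)$.

Conversely, let $z$ be absolutely continuous and let $\tau=t_1-t_0\in(0,\frac12]$. Fix $k$ and a rational $\varepsilon$. The function $\varphi(t):=w^{t_1-t}(z_t)$ is absolutely continuous on $[t_0,t_1]$. By (3.1), for almost every $t$ and every rational $a\in[0,\frac12]$,
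$$\varphi'(t)\le(w^a)'(z_t;\dot z_t)-g^a(z_t)+\frac{2C}\varepsilon\,|a-(t_1-t)|\,(1+|\dot z_t|).$$
Letting $a\to t_1-t$ gives $\varphi'(t)\le\mathscr L(z_t,\dot z_t)$. Integrate and let $\varepsilon\to0$ to find
$$f_k(z_{t_1})-U_\tau f_k(z_{t_0})\le\int_{t_0}^{t_1}\mathscr L(z_t,\dot z_t)\,dt.$$
The supremum of the left side over $k$ is $c_\tau(z_{t_0},z_{t_1})$. Summing over fine partitions gives $I_T(z)\le\int_0^T\mathscr L\,dt$. ∎

## 4 Step III: Reversibility leads to a gradient structure

Reversibility has played no role so far. To state its consequences we need nonsmooth versions of the objects in (1.1).

**Definition 4.1.** A *symmetric dissipation potential* is a Borel function $\Psi:\mathcal Z\times H\to[0,\infty]$ such that each $\Psi(z,\cdot)$ is convex, lower semicontinuous, superlinear, even, and zero at the origin.

For a locally Lipschitz function $f$ we use the Michel–Penot subdifferential [16],
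$$\partial f(z):=\{\xi:\ \langle\xi,\cdot\rangle\le f^\diamond(z;\cdot)\},\qquad f^\diamond(z;v):=\sup_{y\in H}\limsup_{\tau\downarrow0}\frac{f(z+\tau y+\tau v)-f(z+\tau y)}\tau .$$
The function $f^\diamond$ is sublinear in $v$ and Borel in $z$. Wherever $f$ is differentiable, $\partial f(z)$ consists of the derivative alone.

**Theorem 4.2.** *Assume (A), (B′) and (C′). Every subsequence has a further subsequence for which there exist an upper semicontinuous $\mathcal S:\mathcal Z\to[-\infty,0]$, a Borel Lagrangian $\mathscr L\ge0$ that is convex in $s$, a symmetric dissipation potential $\Psi$, and a lower semicontinuous $V:\mathcal Z\to[0,\infty]$ with the following properties.*

1. *The large-deviation principles of Proposition 2.1 hold, with $I_T(z)=\int_0^T\mathscr L(z_t,\dot z_t)\,dt$ on absolutely continuous curves and $I_T=\infty$ otherwise.*

2. *Every absolutely continuous curve with $\mathcal S(z_0)>-\infty$ satisfies*
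$$I_T(z)=\int_0^T\big[\Psi(z_t,\dot z_t)+V(z_t)\big]dt-\tfrac12\big[\mathcal S(z_T)-\mathcal S(z_0)\big].\tag{4.1}$$
*If this is finite, then $\mathcal S(z_t)$ is absolutely continuous and $\frac12|\frac d{dt}\mathcal S(z_t)|\le\Psi(z_t,\dot z_t)+V(z_t)$ almost everywhere.*

3. *Suppose that $\dim H<\infty$, that $O\subset H$ is open, and that $\mathcal S|_{\mathcal Z\cap O}$ extends to a locally Lipschitz function on $O$, again written $\mathcal S$. Then $\mathscr L$, $\Psi$ and a Borel field $D\mathcal S(z)\in\partial\mathcal S(z)$ can be chosen such that*
$$V(z)=\Psi^*\big(z,\tfrac12D\mathcal S(z)\big)$$
*and (1.1) hold for every $z\in\mathcal Z\cap O$ and every $s\in H$. Moreover, $\frac d{dt}\mathcal S(z_t)=\langle D\mathcal S(z_t),\dot z_t\rangle$ almost everywhere along every absolutely continuous curve in $\mathcal Z\cap O$.*

4. *If $Z^n_0=x_n\to x$ and $\mathcal S(x)>-\infty$, then $Z^n$ concentrates exponentially fast on the nonempty compact set of curves starting at $x$ for which (4.1) vanishes. These curves satisfy*
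$$\frac d{dt}\mathcal S(z_t)\ge\frac{|\dot z_t|^2}{\pi\,h(1)}\quad\text{for almost every }t.\tag{4.2}$$
*In the situation of part 3 they solve $\dot z_t\in\partial_\xi\Psi^*\big(z_t,\frac12D\mathcal S(z_t)\big)$ at almost all times spent in $O$.*

Part 2 is the formulation of a gradient flow by curves of maximal slope, with $V$ in the role of the upper-gradient term [3]. It needs no regularity of the entropy. Part 3 recovers the full identity of Theorem 1.1. If the whole sequence $Z^n$ has a deterministic limit, then part 4 applies to that limit whichever subsequence is chosen.

*Proof.* Part 1 consists of Propositions 2.1 and 3.2.

*Part 2.* By (A), the stationary law of $(Z^n_0,Z^n_t)$ is symmetric. Rate functions are unique, so in $[0,\infty]$ we have
$$-\mathcal S(x)+c_t(x,y)=-\mathcal S(y)+c_t(y,x).\tag{4.3}$$
Iterate this along a partition, take the supremum, and use Proposition 3.2:
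$$-\mathcal S(z_0)+\int_0^t\mathscr L(z_r,\dot z_r)\,dr=-\mathcal S(z_t)+\int_0^t\mathscr L(z_r,-\dot z_r)\,dr.\tag{4.4}$$
Put
$$V(z):=\mathscr L(z,0),\qquad\Psi(z,s):=\tfrac12\big[\mathscr L(z,s)+\mathscr L(z,-s)\big]-V(z).\tag{4.5}$$
Where $V(z)=\infty$, set instead $\Psi(z,0)=0$ and $\Psi(z,s)=\infty$ for $s\ne0$. By convexity of $\mathscr L$ and the bound $\mathscr L\ge\theta(|s|)$, the function $\Psi$ is a symmetric dissipation potential, and $\Psi+V$ is the even part of $\mathscr L$ in all cases.

If $\mathcal S(z_0)$ and $I_T(z)$ are finite, then so are all terms of (4.4). Thus $\mathcal S(z_t)$ is absolutely continuous, with
$$\tfrac d{dt}\mathcal S(z_t)=\mathscr L(z_t,-\dot z_t)-\mathscr L(z_t,\dot z_t),\tag{4.6}$$
and both assertions follow. If $I_T(z)=\infty$, then the right side of (4.1) is also infinite, because $\Psi+V\ge\frac12\mathscr L$ and $\mathcal S\le0$.

*Part 3.* We modify $\mathscr L$ on $O$, without changing $I_T$, so that it has the symmetry (4.6) and attains the value zero at every point. Write $w_0:=\mathcal S$. In the family defining $\mathcal T_z$, include countably many Lipschitz functions that agree with $\mathcal S$ on balls covering $O$.

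For $z\in\mathcal Z\cap O$, let $\Gamma(z)$ be the set of sequences $(b,\xi_0,\xi_1,\dots)$ in $H$ such that

- (i) $\theta(|b|)\le0$ and $\liminf_{\tau\downarrow0}\operatorname{dist}(z+\tau b,\mathcal Z)/\tau=0$;
- (ii) $\xi_j\in\partial w_j(z)$, and $\langle\xi_j,\cdot\rangle=w_j'(z;\cdot)$ on $\mathcal T_z$, for $j\ge0$;
- (iii) $\langle\xi_j,b\rangle\le g_j(z)$ and $-\langle\xi_j+\xi_0,b\rangle\le g_j(z)$ for $j\ge1$.

We first show that $\Gamma(z)$ is nonempty. Since $c_\tau(z,\cdot)$ is a rate function on a compact space, it has a zero $y_\tau$. By (2.2), $\theta(|y_\tau-z|/\tau)\le0$ for $\tau\le1$, and by (4.3), $c_\tau(y_\tau,z)=\mathcal S(y_\tau)-\mathcal S(z)$. Choose a sequence $\tau\downarrow0$ along which
$$\frac{y_\tau-z}\tau\to b,\qquad\frac{w_j(y_\tau)-w_j(z)}\tau\to a_j\quad\text{for all }j\ge0.$$
Then (i) holds. Applying (3.2) to $(z,y_\tau)$ and to $(y_\tau,z)$ gives
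$$a_j\le g_j(z),\qquad-a_j-a_0\le g_j(z)\qquad(j\ge1).\tag{4.7}$$
For $s\in\mathcal T_z$ we have, along the same sequence,
$$a_j+w_j'(z;s)=\lim\frac{w_j(z+\tau b)-w_j(z-\tau s)}\tau .$$
This number is at most $w_j^\diamond(z;b+s)$, and its negative is at most $w_j^\diamond(z;-b-s)$. Homogeneity and the bound $w_j'\le w_j^\diamond$ now give
$$\lambda a_j+w_j'(z;s)\le w_j^\diamond(z;\lambda b+s)\qquad(\lambda\in\mathbb R,\ s\in\mathcal T_z).$$
In particular, the left side vanishes when $\lambda b+s=0$. It therefore defines a linear functional on $\mathbb Rb+\mathcal T_z$, which the Hahn–Banach theorem extends to some $\xi_j\in\partial w_j(z)$. This proves (ii), and (iii) is (4.7).

Next we select from $\Gamma$. By the Arsenin–Kunugui theorem [12, Th. 18.18], a Borel subset of a product of Polish spaces with $\sigma$-compact sections has a Borel projection and a Borel selection. Applied to
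$$\{(z,\xi,s):\ s\in\mathcal T_z,\ \langle\xi,s\rangle\ne w_j'(z;s)\},$$
whose sections in $s$ are relatively open in finite-dimensional subspaces, it shows that (ii) is a Borel condition. Conditions (i) and (iii) are Borel as well. Each $\Gamma(z)$ is a closed subset of a product of compact balls. A second application of the theorem gives a Borel selection $(b(z),\xi_0(z),\xi_1(z),\dots)$.

For $z\in\mathcal Z\cap O$ and all $s\in H$, set $D\mathcal S(z):=\xi_0(z)$ and
$$\mathscr L_0(z,s):=\max\Big\{\theta(|s|),\ \sup_{j\ge1}\,[\langle\xi_j(z),s\rangle-g_j(z)]\Big\},$$
$$\widetilde{\mathscr L}(z,s):=\max\big\{\mathscr L_0(z,s),\ \mathscr L_0(z,-s)-\langle D\mathcal S(z),s\rangle\big\}.$$
Outside $O$ put $\widetilde{\mathscr L}:=\mathscr L$.

By (ii) and Lemma 3.1, $D\mathcal S$ satisfies the chain rule, and $\mathscr L_0=\mathscr L$ on $\mathcal T_z$. Hence $\widetilde{\mathscr L}\ge\mathscr L$ almost everywhere along every absolutely continuous curve. On curves of finite cost equality holds, by (4.6) applied to compact time intervals spent in $O$. Thus $\widetilde{\mathscr L}$ also represents $I_T$, and we may use it in (4.5). Constant curves show that $V$ is unchanged.

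By construction, $\widetilde{\mathscr L}(z,s)+\frac12\langle D\mathcal S(z),s\rangle$ is even in $s$, so
$$\widetilde{\mathscr L}(z,s)=\Psi(z,s)+V(z)-\tfrac12\langle D\mathcal S(z),s\rangle.\tag{4.8}$$
The pair $(0,0)$ gives $\widetilde{\mathscr L}\ge0$ and, through (iii), $\langle D\mathcal S(z),b(z)\rangle\ge0$. Conditions (i) and (iii) then give $\widetilde{\mathscr L}(z,b(z))=0$. So $V(z)$ is finite, and minimizing (4.8) over $s$ yields $V(z)=\Psi^*(z,\frac12D\mathcal S(z))$.

*Part 4.* Concentration follows from the large-deviation principle with a good rate function. The inclusion follows from (1.1) and the equality case of Young's inequality. For (4.2) it suffices to prove, with $h:=h(1)$ and $0<t\le1$, that
$$c_t(x,y)=0,\quad\mathcal S(x)>-\infty\qquad\Longrightarrow\qquad\mathcal S(y)-\mathcal S(x)\ge\frac{|x-y|^2}{\pi ht}.\tag{4.9}$$

We may assume $r:=|x-y|>0$. Put $\tau:=r/(2h)$, which is at most $t/2$ by (2.2). Let $A$ and $B$ be the open balls of radius $\delta<r/4$ around $x$ and $y$. Both have positive $\mu^n$-measure for large $n$, since $\mathcal S(y)\ge\mathcal S(x)$ by (4.3).

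By (A) and right-continuity of paths, $P^n_t$ is a strongly continuous self-adjoint contraction semigroup on $L^2(\mu^n)$. The spectral theorem shows that
$$F_n(\zeta):=\frac{\langle\mathbf 1_A,P^n_\zeta\mathbf 1_B\rangle_{L^2(\mu^n)}}{\sqrt{\mu^n(A)\mu^n(B)}}$$
is analytic and bounded by $1$ on $\{\operatorname{Re}\zeta>0\}$. Apply (B′) with $p=1$, starting from whichever ball has smaller measure. This gives
$$|F_n|\le\eta_n:=e^{-n(r/2-2\delta)+o(n)}\qquad\text{on }(0,\tau].$$

The map $\zeta\mapsto\sqrt{\zeta^2-\tau^2}$ sends the half-plane slit along $(0,\tau]$ conformally onto the half-plane, and the two sides of the slit onto the segment between $-i\tau$ and $i\tau$. The harmonic measure of the slit, seen from $t$, is therefore
$$\omega=\frac2\pi\arcsin\frac\tau t\ge\frac r{\pi ht}.$$
The maximum principle for $\log|F_n|$ gives $F_n(t)\le\eta_n^\omega$ for large $n$. Use the large-deviation lower bound in the numerator of $F_n(t)$ and the upper bound in its denominator:
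$$\mathcal S(x)\le\tfrac12\Big(\sup_{\bar A}\mathcal S+\sup_{\bar B}\mathcal S\Big)-\frac r{\pi ht}\Big(\frac r2-2\delta\Big).$$
Letting $\delta\to0$ proves (4.9), since $\mathcal S$ is upper semicontinuous. ∎

**Remark 4.3.** If $\mathcal Z$ is a submanifold of a Euclidean space, then $b(z)$ is tangent to it by (i). The supremum defining $\Psi^*(z,\frac12D\mathcal S(z))$ is attained at $b(z)$, so (1.1) persists when $\Psi$ is restricted to the tangent bundle, which is the setting of [18].

**Remark 4.4.** In the nondegenerate case the new hypotheses are necessary for the conclusion. Let $\mathcal Z$ be a compact connected manifold. Suppose that the path large-deviation principle holds from every convergent sequence of initial states, with a locally bounded and uniformly superlinear Lagrangian. Varadhan's lemma then gives (B′) and the convergence $U^n_tf\to U_tf$, uniformly for $t\le1$. Following a geodesic of length $\tau$ from $x$ to $y$ at unit speed shows that $U_tf(y)\le U_{t+\tau}f(x)+C\tau$. Together with (2.3), this gives (C′).

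## 5 Examples: chemical reactions and diffusion

### 5.1 Arbitrary kinetics and rough media

Let $\mathcal Z$ be the flat torus $\mathbb T^d$, isometrically embedded in $\mathbb R^{2d}$, and fix $K\ge1$. We consider two classes of reversible processes.

**(a)** The process $Z^n$ is a reversible chain on $(\frac1n\mathbb Z/\mathbb Z)^d$ with jumps $\gamma/n$, where $\gamma$ belongs to a fixed finite symmetric set $G$ generating $\mathbb Z^d$. The rates lie in $[n/K,nK]$ and are otherwise arbitrary.

**(b)** The process $Z^n$ has generator $\frac1ne^{-n\mathcal S_n}\operatorname{div}(e^{n\mathcal S_n}a_n\nabla\,\cdot\,)$, where
$$K^{-1}\le a_n=a_n^T\le K,\qquad|\mathcal S_n(x)-\mathcal S_n(y)|\le K\big(|x-y|+\tfrac1n\big).$$
The coefficients are smooth for each $n$, with no uniform bound on any derivative.

In neither class are the coefficients required to converge, to be periodic, or to be ergodic.

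**Proposition 5.1.** *Both classes satisfy (B′) and (C′), and every limiting entropy is Lipschitz. Hence all parts of Theorem 4.2 apply on the whole torus.*

*Proof.* We verify (B′) and the estimate
$$U^n_tf(y)\le U^n_{t+1/n}f(x)+C/n\qquad(t\ge1/n)\tag{5.1}$$
for neighbours $x,y$. Neighbours are one jump apart in (a), and at distance at most $1/n$ in (b). Any two states are joined by at most $C(n|x-y|+1)$ such steps, so (5.1) and (2.3) imply (C′) for all Lipschitz $f$.

In (a), the number of jumps up to time $t$ is dominated by a Poisson variable of mean $nK|G|t$, which gives (B′). The probability of passing to a given neighbour in time $1/n$ is at least $K^{-1}e^{-K|G|}$, which gives (5.1). Detailed balance bounds $\mu^n(y)/\mu^n(x)$ by $K^2$ for neighbours. The functions $\frac1n\log\mu^n$ are therefore equi-Lipschitz, and $\mathcal S$ is Lipschitz.

In (b), the process $Y_r=nZ^n_{r/n}$, lifted to $\mathbb R^d$, has generator $\rho^{-1}\operatorname{div}(\rho a\nabla\,\cdot\,)$. Here $K^{-1}\le a\le K$, and the oscillation of $\log\rho$ on balls of fixed radius is bounded uniformly in $n$. Two classical estimates therefore hold with constants depending only on $d$ and $K$ [4, 24]:

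- Nonnegative solutions of the associated heat equation satisfy the Harnack inequality $v(r,y)\le Cv(r+1,y')$ for $r\ge1$ and $|y-y'|\le1$.
- The exit time $\sigma$ from the unit ball around the starting point satisfies $\operatorname{Prob}(\sigma\le r)\le Ce^{-1/(Cr)}$.

The first estimate is (5.1). The second shows that $q(\lambda):=\sup_{n,y}\mathbb E_ye^{-\lambda\sigma}\to0$ as $\lambda\to\infty$. By the strong Markov property,
$$\operatorname{Prob}\Big(\sup_{r\le1}|Y_r-Y_0|\ge k\Big)\le e^\lambda q(\lambda)^k\qquad(k\in\mathbb N).$$
All exponential moments of this supremum are thus uniformly bounded, and iteration over $\lceil nt\rceil$ unit intervals gives (B′). Finally, $\mu^n\propto e^{n\mathcal S_n}dx$, so $\mathcal S$ is a uniform limit of $\mathcal S_n-\max\mathcal S_n$ and is Lipschitz. ∎

Class (a) covers chemical master equations with detailed balance, without any mass-action assumption, near any composition where all rates are of order $n$. Choose coordinates in which the reaction vectors generate $\mathbb Z^d$. Extend $\frac1n\log\mu^n$ from a small ball to an equi-Lipschitz sequence on the torus, and give the new edges the rates $n\sqrt{\mu^n(y)/\mu^n(x)}$. The resulting chain belongs to (a), and it agrees with the chemical system until it leaves the ball.

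### 5.2 An infinite-dimensional example

The hypotheses also hold for the standard model of diffusion, whose large deviations are well known. Let $Z^n$ be the empirical measure of $n$ independent copies of a smooth reversible elliptic diffusion on $\mathbb T^d$ with semigroup $Q_t$. Take $\mathcal Z=\mathcal P(\mathbb T^d)\subset H^{-k}$ with $k>d/2+2$.

The vector $n(Z^n_t-Z^n_0)$ is a sum of $n$ independent bounded vectors with means and variances of order $t$. Hence (B′) follows from the inequality
$$\mathbb E\cosh\Big(p\Big|\sum_i Y_i\Big|\Big)\le\prod_i\mathbb E\big(e^{p|Y_i|}-p|Y_i|\big)$$
for independent centred vectors in a Hilbert space [21].

For (C′), let $f=\min_{i\le m}\langle\xi_i,\cdot\rangle$ with smooth $\xi_i$. If $t_n\to t$ and $\rho_n\to\rho$, then the Gärtner–Ellis theorem, Varadhan's lemma and the minimax theorem give
$$U^n_{t_n}f(\rho_n)\to\min_{\xi\in\operatorname{conv}\{\xi_i\}}\langle\log Q_te^\xi,\rho\rangle.$$
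By compactness the convergence is uniform. The limit is Lipschitz in $H^{-k}$, uniformly for $t\le1$. Finite maxima of such $f$ are dense in $C(\mathcal Z)$, and $U^n_t$ commutes with finite maxima up to $O(1/n)$.

### 5.3 Hölder bounds do not suffice

Fix $\alpha\in(0,1)$. Let $\kappa$ be an $\alpha$-Hölder Cantor function associated with a null Cantor set $N\subset[0,1]$, and let $\phi:[0,2]\to[0,1]$ be the inverse of $z\mapsto z+\kappa(z)$. Let $X^n$ be the walk on $\frac1n\mathbb Z\cap[0,2]$ with rate $2n$ to the right and $n$ to the left, and put $Z^n=\phi(X^n)$.

Condition (A) holds, and so does (B′), because $\phi$ is $1$-Lipschitz. Two copies of $X^n$ driven by the same clocks never move apart. Hence (C′) holds with $|x-y|^\alpha$ in place of $|x-y|$.

The limit curve $z_t=\phi(t)$, $t\in[0,2]$, has zero cost. It spends one unit of time in $N$, where $\dot z_t=0$ almost everywhere. A Lagrangian for the rate function would therefore satisfy $\mathscr L(z,0)=0$ for some $z\in N\cap(0,1)$. But resting at such a point costs $(\sqrt2-1)^2$ per unit time. Thus no subsequence has a rate function of Lagrangian form.

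## 6 Discussion

In Theorem 1.1 the gradient structure is read off from large-deviation principles that are already known. Theorem 4.2 shows that the structure exists under a priori bounds alone, including for systems whose macroscopic coefficients cannot be computed. The assumption of a unique macroscopic velocity is no longer needed, and (4.2) still excludes motion without entropy production.

Subsequences cannot be avoided, since the hypotheses allow different models for even and odd $n$. Once the subsequence is fixed, $\mathcal S$ and $V$ are determined, and so is $\int\Psi\,dt$ along curves of finite cost and finite initial entropy. The values of $\Psi$ in directions that no curve detects are not unique.

Two limitations remain. Noncompact state spaces must first be compactified or localized, as was done above for chemical reactions. And the identity $V=\Psi^*(\cdot,\frac12D\mathcal S)$ is proved only in finite dimension, where $\mathcal S$ is locally Lipschitz. Elsewhere we obtain the upper-gradient formulation of part 2, and we do not know whether a linear Borel differential of $\mathcal S$ always exists.
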